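# Shrunk loop theorem for the topology probabilities of closed Brownian paths around a polygonal knot or link

Claude

*Autonomous unpublished manuscript*

**Abstract**

The shrunk loop theorem of Giraud, Thain and Hannay gives the probability of each topology of a Brownian loop on the twice punctured plane, that is, around two parallel lines. Here it is extended to three dimensions, with the lines replaced by any polygonal knot or link in general position. The weight of each free homotopy class, at each duration $t$, is an absolutely convergent series of integrals over the closed polygons inscribed in the link. The perimeter $L$ of a polygon enters through $Le^{-L^2/2t}$, each side through the reciprocal of its length, and each corner through Sommerfeld's scattering factor. The vertices of the link need no extra terms, although unlimited scattering takes place arbitrarily near them. The theorem supplies the normalisation of the probabilities, the heat trace for a knotted Aharonov-Bohm flux line, and a short time expansion with exponentially small remainder. The base point of the loop is removed by a divergence identity, which treats all numbers of scatters at once.

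## 1. Introduction

A closed Brownian path in space almost surely misses a given polygonal curve. It therefore has a definite topology, its free homotopy class in the complement of the curve. This is the standard model of an ideal ring polymer entangled with a fixed obstacle [3]. For two parallel lines, Giraud, Thain and Hannay [4] expressed the relative probability of each class as a series over 'shrunk' loops, which run between the obstacles and carry no base point.

The present paper proves such a theorem for a polygonal knot or link of any type, with any number of edges and any vertex angles, under one condition of general position. The shrunk loops become the closed polygons inscribed in the link, and the result is equation (2.6). Section 2 describes it and section 3 proves it, with the convergence estimates placed in the appendices.

The earlier exact results known to me are almost all two dimensional. Sommerfeld [10] solved the case of one line. Stovicek [11, 12] found the scattering series for two and then several parallel flux lines, and Hannay and Thain [7] adapted it to straight reflectors in a plane. After integration over all durations, conformal invariance expresses the weight of a class on a surface through a hyperbolic length [8, 14]. That method is unavailable at fixed duration or in space. In three dimensions Hannay [6], following his planar calculation [5], evaluated one moment, the product of the linking numbers with two curves. He described the linking probability with a single curve of general shape as intractable. For polygons, that probability is among those obtained here.

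Two ingredients are borrowed. The first is the representation of a diffracted wave by point sources along the edge, due to Svensson, Fred and Vanderkooy [13] after Biot and Tolstoy [2]. Asheim and Svensson [1] iterated it as a numerical method for convex bodies. The second is Stovicek's cancellation of the shadow discontinuities at one order of scattering by the poles at the next. The form given to it in section 3.1 resembles the fibrewise identities used for ray transforms [9].

The new difficulties are that scatters accumulate at the vertices, that a knot has lines meeting it three or more times, on which the integrands are singular, and that no translation symmetry helps with the base point integral.

## 2. The shrunk-loop theorem

The free propagator is $(2\pi t)^{-3/2}e^{-|x-y|^2/2t}$. To any propagator $K$ corresponds the Green function $G=\frac12\int_0^\infty e^{-m^2t/2}K\,dt$ of the operator $P=m^2-\nabla^2$.

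### 2.1. One straight line

Describe a direction $\omega$ by its polar angle $\psi$ and right-handed azimuth $\varphi$ about the unit tangent $\mathbf e$ of the line. With $\eta(\psi)=\ln\tan(\psi/2)$, the quantity $\zeta=\eta+i\varphi$ is a complex coordinate on the sphere of directions.

Suppose a path reaches the line in direction $\omega_-$, turns about it through an angle $\phi$, and leaves in direction $\omega_+$. Then $\phi\in\varphi_+-\varphi_--\pi+2\pi\mathbb Z$. Put $s=\eta(\psi_+)-\eta(\psi_-)$ and $\sigma=s+i\phi$. Sommerfeld's factor is

$$g(\sigma)=-\frac1{\sigma^2+\pi^2}=\frac1{2\pi i}\left(\frac1{\sigma+i\pi}-\frac1{\sigma-i\pi}\right).\tag{2.1}$$

Its poles correspond to passing straight by, on one side or the other. Reversing the path replaces $g$ by its complex conjugate.

The scattered part of the Green function is $\frac1{4\pi}\int dz\,g\,e^{-m(r_0+r_1)}/r_0r_1$, where $r_0,r_1$ are the distances from the point $z$ of the line to the ends of the path. For coincident ends $x$ one has $\sigma=2\eta+2\pi iM$, and the trace per unit length is

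$$\frac1{4\pi}\int dx\,\frac{e^{-2mr}}{r^2}\,g=\frac1{8m}\int_{-\infty}^\infty\frac{g(s+2\pi iM)}{\cosh^2(s/2)}\,ds=\frac{w_M}{2m}.\tag{2.2}$$

Here $w_M=1/4\pi^2M^2$ for $M\ne0$ and $w_0=-1/12$, by [4, equation (2.6)]. Later we shall also need the Fourier series, immediate from (2.1),

$$\sum_M g(s+2\pi iM)\,e^{2\pi iM\alpha}=-h_\alpha(s),\qquad h_\alpha(s)=\frac{\sin\pi\alpha}{\pi}\,\frac{e^{-\alpha s}}{1+e^{-s}}\qquad(0\le\alpha\le1).\tag{2.3}$$

### 2.2. Polygonal link

Let $\mathcal C$ be a finite union of disjoint, oriented, simple closed polygons, and let $X$ be its complement. The only hypothesis is the following.

**(G)** *For almost every pair of points on different edges, the straight line through them meets $\mathcal C$ nowhere else.*

This holds whenever no three edges are coplanar, since only finitely many lines through a typical point of one edge then meet two other edges. Every tame link type is therefore covered. It also holds for every convex plane polygon. It implies that no two edges are collinear.

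A *chain* is a path of straight legs whose corners $z_1,\dots,z_n$, the *scatters*, lie on $\mathcal C$, together with a choice of turn $\phi_j$ at each scatter. Consecutive scatters must lie on different edges, and this is understood in all integrals, which are taken with respect to arc length. Replace each corner by a small arc through the angle $\phi_j$ about its edge. For almost all positions this gives a path in $X$ with a definite homotopy class.

Let $p$ be a homotopy class of paths from $y$ to $x$, and let $G(p)$ be the contribution of its paths to the free Green function. Section 3.1 shows that, for large $m$ and almost all $y,x$,

$$G(p)=\sum_{n\ge0}u_n(p),\qquad u_n(p)=\frac1{4\pi}\int dz_1\cdots dz_n\,\frac{e^{-m(r_0+\dots+r_n)}}{r_0\cdots r_n}\sum_{\phi\in p}\prod_{j=1}^ng(\sigma_j).\tag{2.4}$$

The $r_j$ are the lengths of the legs, and the inner sum is over the turns that put the chain in the class $p$.

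### 2.3. Shrunk-loop theorem

For a free homotopy class $\gamma$ of oriented loops in $X$, let $K_\gamma(x,x,t)$ be the contribution of the loops in $\gamma$ to the return propagator. The relative probability of $\gamma$ is

$$Z_\gamma(t)=\int dx\,K_\gamma(x,x,t).\tag{2.5}$$

Put $b_\gamma=w_M|\mathcal C_i|$ if $\gamma$ is the $M$th power, $M\neq0$, of the meridian of a component of length $|\mathcal C_i|$. Put $b_1=w_0|\mathcal C|$ for the trivial class, and $b_\gamma=0$ otherwise. A *shrunk loop* is a closed chain $z_1\to\dots\to z_n\to z_1$, with sides $r_1,\dots,r_n$ and perimeter $L$.

**Theorem.** *Let $\mathcal C$ satisfy (G). For every non-trivial class $\gamma$ and every $t>0$, $Z_\gamma(t)=S_\gamma(t)$, where*

$$\boxed{\;S_\gamma(t)=\frac1{\sqrt{2\pi t}}\left[b_\gamma+\sum_{n\ge2}\frac1n\int_{\mathcal C^n}dz_1\cdots dz_n\;L\,e^{-L^2/2t}\sum_{\phi\in\gamma}\prod_{j=1}^n\frac{g(\sigma_j)}{r_j}\right].}\tag{2.6}$$

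*The sum over turns converges absolutely for almost every polygon. Once it is performed, the integrals, the sum over $n$ and a further sum over all $\gamma$, trivial class included, converge absolutely together.*

Two comparisons illustrate the formula. First apply it, per unit length, to two parallel lines a distance $2a$ apart. Write $r_j=2a\cosh\xi_j$ and $\Delta=2a\sum\sinh\xi_j$, so that $\prod dz_j/r_j$ becomes $\delta(\Delta)\prod d\xi_j$. A common shift of the $\xi_j$ preserves their differences $s_j$ and the quantity $R^2=L^2-\Delta^2$, and it changes $\Delta$ at the rate $L$. Integrating over the shift thus cancels the factor $L$ and leaves $\delta(\sum s_j)\,e^{-R^2/2t}\prod g$. This is the planar theorem [4, equation (2.10)], multiplied by the propagator $(2\pi t)^{-1/2}$ along the lines.

Next weight the loops by $e^{2\pi i(\alpha_1M_1+\alpha_2M_2)}$, where $M_1,M_2$ are the linking numbers with two components. By (2.3), the two-scatter loops joining these components give a bilinear term $-4\pi^2\alpha_1\alpha_2I$, with

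$$I=\frac1{8\sqrt{2\pi^5t}}\oint\!\!\oint dz_1dz_2\,\frac{e^{-2r^2/t}}{r}\,(\mathbf e_1\cdot\hat{\mathbf r})(\mathbf e_2\cdot\hat{\mathbf r}),\qquad\mathbf r=z_2-z_1.$$

Integration by parts replaces the integrand by $\mathbf e_1\cdot\mathbf e_2\int_r^\infty e^{-2v^2/t}v^{-2}dv$. This is exactly the linking correlation found by a different method in [6, equation (3)].

### 2.4. Probabilities and normalisation

By (2.1) the sum of $g$ over the turns at one scatter telescopes to zero. Also $\sum_Mw_M=0$, so $\sum_\gamma S_\gamma=0$. The probability of $\gamma$, given that the loop is entangled with $\mathcal C$, is therefore $-S_\gamma(t)/S_1(t)$. Summing over the classes with given linking numbers yields the joint distribution of those numbers.

If $\mathcal C$ carries an Aharonov-Bohm flux, described by a finite dimensional unitary representation $\varrho$ of $\pi_1(X)$, the integrated return propagator changes by $\sum_{\gamma\neq1}(\operatorname{tr}\varrho(\gamma)-\dim\varrho)Z_\gamma=\sum_\gamma\operatorname{tr}\varrho(\gamma)\,S_\gamma$.

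As $t\to0$, loops of perimeter greater than a fixed length contribute $O(e^{-c/t})$. Each remaining loop lies in the corner at one vertex $v$, of angle $\Theta_v$. In an infinite corner, scale invariance makes the weight proportional to $dL/L$, and $\int_0^\infty e^{-L^2/2t}dL/\sqrt{2\pi t}=\frac12$. Hence, for the $M$th power of the meridian of $\mathcal C_i$,

$$Z_\gamma(t)=\frac{|\mathcal C_i|}{4\pi^2M^2\sqrt{2\pi t}}+\sum_{v\in\mathcal C_i}c_M(\Theta_v)+O(e^{-c/t}).\tag{2.7}$$

In the variables of Appendix A2, with cyclic indices,

$$c_M(\Theta)=\sum_{n\ \mathrm{even}}\frac1n\int\prod_{j=1}^nd\nu(\psi_j)\;\delta\Big(\sum_j\ln\frac{\sin\psi_j}{\sin(\psi_j+\Theta)}\Big)\sum_{\sum M_j=M}\prod_jg(s_j+2\pi iM_j).$$

Smooth links, and polygons violating (G), are not covered directly. Their weights are limits of (2.6), because $Z_\gamma$ is continuous under uniformly small deformations of space, by the argument at the end of section 3.2.

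## 3. Proof of the theorem

Write $d(x)$ for the distance from $x$ to $\mathcal C$. At a scatter let $\theta$ be the angle between $\omega_-$ and $\omega_+$, and put $\beta=1+\sin\psi/\theta$. Either $\psi_-$ or $\psi_+$ may be used, since the two choices differ by at most a factor 2.

Let $\|\cdot\|$ denote distance on the cylinder $\mathbb C/2\pi i\mathbb Z$. Since $\sigma\pm i\pi\equiv\zeta_+-\zeta_-$, and the metric of the sphere is $\sin\psi\,|d\zeta|$,

$$\sum_\phi|g|\le\frac C{\|\zeta_+-\zeta_-\|}\le C\beta.\tag{3.1}$$

The integral of $\beta$ over either direction is bounded. Suppose one leg at $z$ is fixed, with polar angle $\psi$, while the far end $x$ of the other leg varies. Then

$$\frac{\beta}{|x-z|}\asymp\frac1{|x-z|}+\frac{\sin\psi}{\operatorname{dist}(x,\text{ray})},\tag{3.2}$$

where the ray continues the fixed leg beyond $z$. *The mean of (3.2) over any ball is at most $C$ times its value at the centre.* This is clear if the radius is less than half the distance to the point or ray concerned, and otherwise the mean of the reciprocal distance is $O(1/\text{radius})$.

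For $n\ge2$ define

$$W(z_1,\dots,z_n)=\prod_{j=1}^{n-1}\frac{e^{-mr_j}}{r_j}\;\sum_{\text{classes}}\Big|\sum_{\phi\in\text{class}}\prod_{j=2}^{n-1}g(\sigma_j)\Big|,$$

the classes being those of paths from the leg $z_1z_2$ to the leg $z_{n-1}z_n$. Appendix A3 proves the following for all $m\ge m_0(\mathcal C)$, which is assumed from now on:

$$\sum_n\int dz\,W\Big(1+\int\frac{\beta_n\,dz'}{|z'-z_n|}\Big)<\infty,\tag{3.3}$$

$$\sum_n\int dz\,W\beta_1\beta_n<\infty,\tag{3.4}$$

$$\sum_n\int dz\,W\int dx\,\frac{\beta_1\beta_n\,e^{-m(r_0+r_n)}}{r_0r_n}\Big(1+\frac1{d(x)}\Big)<\infty.\tag{3.5}$$

In (3.3) the chain is continued to a further scatter $z'$. In (3.4) it is closed by the leg $z_nz_1$, which is here allowed to lie along an edge. In (3.5) it is closed through $x$, with $r_0=|x-z_1|$ and $r_n=|x-z_n|$.

### 3.1. Open paths

Fix a typical $y$. The classes $p$ of paths starting at $y$ form the universal cover of $X$. For a function $A$ of $p$ and of the direction $\omega$ of the last leg, let $\langle A\rangle_n$ be the expression $u_n$ with $A$ inserted, summed over classes and integrated over the end point $x$. By (3.1) and (3.3), $\sum_n\langle A\rangle_n$ converges for bounded $A$ and almost every $y$.

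*a. The ray identity*

Let $\mathbf a(p,\omega)$ be a smooth complex vector field such that

$$\omega\cdot\mathbf a=0,\qquad\omega\times\mathbf a=-i\mathbf a.$$

Suppose it is bounded with two derivatives, and vanishes unless $x$ lies in a fixed compact subset of $X$. In polar coordinates about any axis, $\mathbf a$ is a multiple of $\mathbf n=\hat\psi+i\hat\varphi=\sin\psi\,\nabla_\omega\zeta$. Since $\mathbf n\cdot\mathbf n=0$, we have $\mathbf a\cdot\nabla_\omega g=0$. Define

$$\mathcal D\mathbf a=\nabla_x\cdot\mathbf a+(m-\omega\cdot\nabla_x)\operatorname{div}_\omega\mathbf a.$$

We show that

$$\langle\mathcal D\mathbf a\rangle_n=B_n-B_{n+1},\qquad B_0=0,\qquad B_n\to0.\tag{3.6}$$

Fix the chain up to its last point $z$, with $z=y$ if $n=0$. For each outgoing direction and turn put $\mathbf I=\int_0^\infty e^{-mr}\mathbf a\,dr$, integrated along the lifted ray $z+r\omega$. Differentiation, followed by an integration by parts in $r$, gives

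$$\operatorname{div}_\omega\mathbf I=\int_0^\infty e^{-mr}(r\nabla_x\cdot\mathbf a+\operatorname{div}_\omega\mathbf a)\,dr=\int_0^\infty re^{-mr}\,\mathcal D\mathbf a\,dr.$$

As $dx/r=r\,dr\,d\omega$, the integral over $x$ in $\langle\mathcal D\mathbf a\rangle_n$ is $\int\operatorname{div}_\omega\mathbf F\,d\omega$. Here $\mathbf F=\sum_\phi g\,\mathbf I$, or $\mathbf F=\mathbf I$ if $n=0$.

The field $\mathbf F$ is smooth except at $\pm\mathbf e$, at the incoming direction $\omega_-$, and on the *shadow*, the arcs along which $z$ sees the other edges. By (G), for almost every chain these arcs share only finitely many points and avoid $\omega_-$. At the shared points, at the ends of arcs and at $\pm\mathbf e$, the field is bounded, so the divergence theorem gives no contribution there. Two contributions remain.

*The pole.* Near $\omega_-$ the two singular turns have $\sigma\mp i\pi\simeq\mathbf n\cdot\delta\omega/\sin\psi$. If $\mathbf I=c\,\mathbf n$, then $c\sin\psi=-\mathbf e\cdot\mathbf I$. The outward flux of $\mathbf I/(\sigma\mp i\pi)$ through a small circle is therefore $-2\pi\,\mathbf e\cdot\mathbf I$. By (2.1) the pole contributes

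$$i\,\mathbf e\cdot(\mathbf I_\pi-\mathbf I_{-\pi}),\tag{3.7}$$

where $\mathbf I_{\pm\pi}$ belong to the straight continuation with turn $\pm\pi$. Let $B_n$ be (3.7) multiplied by the weight of the chain up to $z_n$, summed and integrated. It tends to zero by (3.3). For $n=0$ there is no pole.

*The shadow.* Parametrise an arc by the point $z'$ seen, at distance $r$, and let primes refer to its edge. The arc has length element $\sin\psi'\,dz'/r$ and normal $\hat\varphi'$. A ray displaced towards $+\hat\varphi'$ passes the edge with turn $-\pi$, and a ray displaced the other way passes with turn $+\pi$. Also $\sin\psi'\,\hat\varphi'\cdot\mathbf I'=-i\,\mathbf e'\cdot\mathbf I'$. The jump of $\mathbf F$ thus contributes

$$-\int dz'\sum_\phi g\,\frac{e^{-mr}}r\;i\,\mathbf e'\cdot(\mathbf I'_\pi-\mathbf I'_{-\pi}).$$

After the remaining integrations this is $-B_{n+1}$, which proves (3.6). For $n\geq1$ the calculation was made at fixed $z_1$, so $\mathbf a$ may then depend on $z_1$ as well.

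*b. The Helmholtz equation*

Let $f$ be smooth and compactly supported on the cover, and take

$$\mathbf a=\nabla f-\omega\,(\omega\cdot\nabla f)+i\,\omega\times\nabla f.$$

With $\partial=\omega\cdot\nabla_x$ we have $\nabla_x\cdot\mathbf a=\nabla^2f-\partial^2f$ and $\operatorname{div}_\omega\mathbf a=-2\partial f$. Hence

$$\mathcal D\mathbf a=-Pf+(m-\partial)^2f.$$

The integral $\int_0^\infty re^{-mr}(m-\partial)^2f\,dr$ equals the value of $f$ at the start of the ray. This is $f(y)$ for $n=0$ and zero otherwise. Summing (3.6) shows that $u=\sum u_n$ satisfies $Pu=\delta_y$ on the cover.

*c. Uniqueness*

Let $U(x)$ be the sum of $|u_n(p)|$ over $n$ and over the classes ending at $x$. It is integrable, and we claim that for small $\rho$

$$\int_{d<\rho}U\,dx\le C\rho^2\ln\ln(1/\rho).\tag{3.8}$$

The term $n=0$ is bounded near $\mathcal C$. Consider the tube around one edge $e$, and suppose first that $z_n\notin e$. An integral over the tube is at most $C\rho^2$ times the integral over $z'\in e$ of the mean over the ball of radius $2\rho$ about $z'$. By (3.2) and (3.3) these chains contribute $O(\rho^2)$, for almost every $y$. (For $n=1$, finiteness follows by integrating over $y$ first.)

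If $z_n\in e$, the last leg has length at most $\min(\rho/\sin\psi,C)$. Since $d\omega=\sin^2\psi\,d^2\zeta$, (3.1) bounds its integral by

$$C\rho^2\int\frac{d^2\zeta}{\|\zeta-\zeta_-\|}\,\min\Big(1,\frac{\sin^2\psi}{\rho^2}\Big).$$

The last factor is at most 1 and has integral $O(\ln(1/\rho))$ over the cylinder. The expression is therefore $O(\rho^2\ln\ln(1/\rho))$, uniformly in $\zeta_-$. This proves (3.8).

The difference $u-G$ is annihilated by $P$. Let $V(x)$ be the sum of its moduli over the classes ending at $x$. Then $PV\le0$ in $X$, in the sense of distributions. The $G(p)$ are positive and sum to the free Green function, so $V$ is integrable and obeys (3.8).

The function $\Phi=\int_{\mathcal C}dz/|x-z|$ is harmonic in $X$. Near $\mathcal C$ it satisfies $\Phi\asymp\ln(1/d)$ and $|\nabla\Phi|\le C/d$. Test the inequality against $\chi=H(\Phi/\Lambda)$, where $H\ge0$ is smooth, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Then $|\nabla^2\chi|\le C/\Lambda^2d^2$, and $\nabla^2\chi$ is supported in $O(\Lambda)$ dyadic shells with $\ln(1/d)\asymp\Lambda$. So

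$$m^2\int V\chi\le\int V\,|\nabla^2\chi|\le C\,\frac{\ln\Lambda}{\Lambda}\longrightarrow0\qquad(\Lambda\to\infty).$$

Hence $V=0$, and (2.4) is proved.

### 3.2. Closed paths

*a. The divergence identity*

Fix a non-trivial class $\gamma$, a real function $\chi_0\in C_c^\infty(X)$ and a mollifier $j_\varepsilon$ of radius $\varepsilon$, much smaller than the distance from $\mathcal C$ to the support of $\chi_0$. Put

$$\chi(p)=\chi_0(x)\,j_\varepsilon(x-y)\,1_\gamma(p).$$

The indicator refers to $p$ closed by the straight segment from $x$ to $y$. Only chains with $n\ge1$ contribute.

Let $\omega'$ and $\omega$ be the directions of the first and last legs, and let $\theta$ now be the angle between them. Let $\vartheta(\theta)$ be a fixed smooth function of $\theta/\tau$, rising from 0 at $\theta=\tau$ to 1 at $\theta=2\tau$, where $\tau<\frac12$. Define

$$\mathbf N=\frac{\omega-\omega'-i\,\omega\times\omega'}{|\omega-\omega'|^2},\qquad\mathbf a=\chi\,\vartheta\,(\mathbf N-\tfrac12\omega).$$

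In polar coordinates about $\omega'$, $\mathbf N-\frac12\omega=\frac12\cot(\theta/2)\,\mathbf n$. So $\mathbf a$ is admissible in (3.6), and

$$\operatorname{div}_\omega\big[\vartheta(\mathbf N-\tfrac12\omega)\big]=-\tfrac12\vartheta+\delta_\tau,\qquad\delta_\tau=\tfrac12\cot(\theta/2)\,\vartheta'(\theta).$$

It follows that

$$\mathcal D\mathbf a=\vartheta\,\mathbf N\cdot\nabla_x\chi-\tfrac m2\vartheta\chi+\delta_\tau\,(m-\omega\cdot\nabla_x)\chi.$$

Integration by parts along the last leg turns the final term into $\delta_\tau\chi/r_n$. Moreover $B_1=0$, because the continuation of the first leg never returns within $\varepsilon$ of $y$. Let $\langle\cdot\rangle$ include the sum over $n\ge1$ and the integral over $y$. Then (3.6) gives

$$\big\langle\vartheta\,\mathbf N\cdot\nabla_x\chi-\tfrac m2\vartheta\chi+\delta_\tau\chi/r_n\big\rangle=0.\tag{3.9}$$

Apply the same argument to the reversed chains. Reversal sends $(\omega,\omega')$ to $(-\omega',-\omega)$, and conjugates both $\mathbf N$ and every $g$. Taking the complex conjugate, we obtain (3.9) with $\nabla_y$ and $r_0$ in place of $\nabla_x$ and $r_n$. The sum of the two equations is

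$$m\langle\vartheta\chi\rangle=\big\langle\vartheta\,\mathbf N\cdot(\nabla_x+\nabla_y)\chi\big\rangle+\big\langle\delta_\tau\chi\,(r_0^{-1}+r_n^{-1})\big\rangle.\tag{3.10}$$

In $(\nabla_x+\nabla_y)\chi$ only $\chi_0$ is differentiated.

*b. Removal of the spatial cut-offs*

Let $\varepsilon\to0$ at fixed $\tau$, so that $\vartheta\mathbf N$ stays bounded. For almost every chain closed through $x$, the mean over $y$ tends to the value at $y=x$. For $n\ge2$ the convergence is dominated, by (3.2) and (3.5). For $n=1$ the integrand is bounded.

When $y=x$ the single scatters have $\theta=\pi$, $\mathbf N=\omega/2$ and $\delta_\tau=0$, and their class and factor $g$ do not depend on the distance $r$. Since

$$\tfrac12\int_0^\infty e^{-2mr}\partial_r\chi_0\,dr=m\int_0^\infty e^{-2mr}\chi_0\,dr,$$

they cancel between the two sides of (3.10). Write $\{A\}$ for the sum and integral over chains with $n\ge2$, closed through $x$ and lying in $\gamma$, with the weights (2.4) and $A$ inserted. Then

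$$m\{\vartheta\chi_0\}=\{\vartheta\,\mathbf N\cdot\nabla\chi_0\}+\{\delta_\tau\chi_0\,(r_0^{-1}+r_n^{-1})\}.$$

Now let $\chi_0$ increase to 1, with $|\nabla\chi_0|\le C/d$ and $\chi_0$ eventually equal to 1 on each compact subset of $X$. By (3.5) the gradient term disappears, and

$$m\{\vartheta\}=\{\delta_\tau\,(r_0^{-1}+r_n^{-1})\}.\tag{3.11}$$

The same two limits apply to $\langle\chi\rangle$, which by (2.4) is the integral of $\chi$ against the true Green function. Near the diagonal, the part $G_\gamma$ of that function is a sum of positive solutions. It is bounded by the difference between the free Green function and the Dirichlet Green function of a small ball, and is therefore continuous. Using (2.2) for $n=1$, we get

$$\int dx\,G_\gamma(x,x)=\frac{b_\gamma}{2m}+\{1\}.\tag{3.12}$$

*c. Calculation of the shrunk-loop term*

As $\tau\to0$, the left side of (3.11) tends to $m\{1\}$. On the right fix the scatters and put $\ell=|z_1-z_n|$. Describe $x$ by its azimuth $\varphi$ about the line $z_nz_1$, and by the angles $(1-\lambda)\theta$ at $z_n$ and $\lambda\theta$ at $z_1$ of the triangle $z_nxz_1$. The sine rule gives

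$$dx=\frac{r_0^2r_n^2}{\ell}\,\theta\,d\theta\,d\lambda\,d\varphi,\qquad0<\lambda<1.$$

The integral over $x$ thus becomes

$$\frac1{4\pi}\int\delta_\tau\,\theta\,d\theta\,d\lambda\,d\varphi\;\frac{r_0+r_n}\ell\,e^{-m(r_0+r_n)}\,g(\sigma_1)\,g(\sigma_n),\tag{3.13}$$

summed over the turns that give $\gamma$. The positive measure $\delta_\tau\theta\,d\theta\,d\lambda\,d\varphi$ concentrates at $\theta=0$, and its mass tends to $2\pi$.

If $z_1$ and $z_n$ lie on different edges, then by (G) the thin triangle $z_nxz_1$ eventually meets $\mathcal C$ only at those two points. So (3.13) tends to $\frac12e^{-m\ell}g(\sigma_1)g(\sigma_n)$, with the angles and the class of the shrunk loop. If they lie on the same edge, then $|s_1|$ and $|s_n|$ tend to infinity, and the limit is zero by (3.1).

Appendix B bounds (3.13), summed in modulus over the two turns, by $C\beta_1\beta_n$ evaluated for the straight closing leg. By (3.4) the limit may be taken inside all sums and integrals:

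$$m\{1\}=\frac12\sum_{n\ge2}\int dz\;\ell\,e^{-mL}\sum_{\phi\in\gamma}\prod_j\frac{g(\sigma_j)}{r_j}.$$

Here $\ell$ is one side of the shrunk loop, and cyclic symmetry replaces it by $L/n$. With (3.12),

$$\int dx\,G_\gamma(x,x)=\frac1{2m}\Big[b_\gamma+\sum_{n\ge2}\frac1n\int dz\,L\,e^{-mL}\sum_{\phi\in\gamma}\prod_j\frac{g(\sigma_j)}{r_j}\Big].\tag{3.14}$$

By (3.4) this series converges absolutely, even when summed over all $\gamma$. The convergence asserted in the theorem follows from $e^{-L^2/2t}\le e^{m^2t/2}e^{-mL}$. Since

$$\frac12\int_0^\infty e^{-m^2t/2}\,\frac{e^{-L^2/2t}}{\sqrt{2\pi t}}\,dt=\frac{e^{-mL}}{2m},$$

equation (3.14) says that $Z_\gamma$ and $S_\gamma$ have the same Laplace transform for all $m\ge m_0$.

Both functions are continuous in $t$. For $S_\gamma$ this follows from dominated convergence. For $Z_\gamma$, write the loop as $x+\sqrt t\,\mathbf b$ with $\mathbf b$ a standard Brownian bridge. Almost every loop misses $\mathcal C$, so its class is unchanged by small perturbations, and a non-trivial class requires $|x|\le C+\sqrt t\max|\mathbf b|$. Dominated convergence applies again. Hence $Z_\gamma=S_\gamma$ for every $t>0$. ∎

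## Appendix A1

Call a function on $\mathcal C\times\mathcal C$ or $\mathcal C\times\mathbb R^3$ *mild* if it belongs to every $L^a$ with $a<\infty$, the measure on $\mathbb R^3$ being $e^{-|x|}dx$. Consider paths $p,z_1,\dots,z_k,q$, with $p\in\mathcal C$ and $q$ ranging over $\mathcal C$ or $\mathbb R^3$. Suppose that the points ranging over $\mathcal C$ all lie on different edges. We prove that, for some mild $F$,

$$\int dz_1\cdots dz_k\,\frac{\beta_1\cdots\beta_k}{r_0\cdots r_k}\le\frac{F(p,q)}{|p-q|}.\tag{A1.1}$$

Take first a single scatter $z\in e$ between $p$ and $q$. Let $h$ be its distance from the line $pq$, and $\psi_0$ the angle between that line and $e$. Then $r_0r_1\sin\theta=|p-q|\,h$ and $\sin\psi\le\sin\psi_0+\theta$. Hence

$$\frac\beta{r_0r_1}\le\frac{2\,Y(p,z,q)}{|p-q|},\qquad Y=\frac1{r_0}+\frac1{r_1}+\frac{\sin\psi_0}h.\tag{A1.2}$$

Let $\delta(p,q)$ be the distance from $e$ to the line $pq$. Each term of $Y$ is at most $\min(1/|z-z_*|,1/\delta)$ for a suitable point $z_*$ on the line of $e$. Writing $a'$ for the exponent conjugate to $a$, we find $\|Y\|_{L^{a'}(e)}\le C_a\delta^{-1/a}$.

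The function $\delta$ is semi-algebraic. It is positive almost everywhere, by (G) when $q\in\mathcal C$ and evidently when $q\in\mathbb R^3$. On each edge or product of edges it therefore satisfies an equation $\sum Q_j\delta^j=0$, with polynomial coefficients and $Q_0\not\equiv0$. This gives $\delta\ge c|Q_0|(1+|q|)^{-J}$ for some $J$, so all sufficiently small negative powers of $\delta$ are integrable.

If $F_1$ and $F_2$ are mild, Hölder's inequality gives, for every $a$,

$$\int_eY(p,z,q)F_1(p,z)F_2(z,q)\,dz\le C_a\,\delta^{-1/a}\,\|F_1(p,\cdot)\|_{2a}\,\|F_2(\cdot,q)\|_{2a}.\tag{A1.3}$$

Taking $a$ large shows that the left side is mild.

For general $k$, delete the scatter with the smallest $\theta$, using (A1.2). The legs next to it change direction by at most that angle, so the angles at the neighbouring scatters at most double. The old factors $\beta$ there are thus bounded by a constant times the new ones.

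Repeating this bounds the integrand of (A1.1) by $C/|p-q|$ times a finite sum over the triangulations of the polygon $p,z_1,\dots,z_k,q$, with one factor $Y$ for each triangle. Integrate the scatters in order of deletion, applying (A1.3) each time. This proves (A1.1).

## Appendix A2

This appendix controls the accumulation of scatters at a vertex of angle $\Theta$. Let $z_0,\dots,z_{k+1}$ lie alternately on its two edges, at distances $\rho_j$ from it. The turns at $z_1,\dots,z_k$ are $2\pi M_j$. Near the vertex the complement of $\mathcal C$ has fundamental group $\mathbb Z$, so the class depends only on $\sum M_j$. Define

$$A_k(z_0,z_{k+1})=\int\frac{dz_1\cdots dz_k}{r_0\cdots r_k}\,\mathcal N,\qquad\mathcal N=\sum_M\Big|\sum_{\sum M_j=M}\prod_{j=1}^kg(s_j+2\pi iM_j)\Big|.$$

We prove that $A=\sum_{k\ge0}A_k$ is a bounded operator on $L^2$, and that

$$A(z,z')\le C(\rho\rho')^{-1/2}.\tag{A2.1}$$

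Let $\psi_j\in(0,\pi-\Theta)$ be the angle at $z_j$ between the outgoing leg and the direction of the vertex. The sine rule gives $\rho_{j+1}/\rho_j=\sin\psi_j/\sin(\psi_j+\Theta)$, and

$$\frac{\sqrt{\rho_j\rho_{j+1}}}{r_j}\,\frac{d\rho_{j+1}}{\rho_{j+1}}=\frac{d\psi_j}{\sqrt{\sin\psi_j\sin(\psi_j+\Theta)}}\equiv d\nu(\psi_j).$$

Also $s_j=\pm[\eta(\psi_j)-\eta(\psi_{j-1}+\Theta)]$, with alternating signs. Put $I_k=\int\mathcal N\prod_{j=0}^kd\nu(\psi_j)$. Then

$$\int A_k(z,z')\,\rho'^{-1/2}dz'\le I_k\,\rho^{-1/2},$$

and $A_k$ is symmetric, so Schur's test gives $\|A_k\|\le I_k$. By (3.1), $\sum_M|g(s+2\pi iM)|\le C$. Using this at the first scatter, together with $1/r_0\le C(\rho_0\rho_1)^{-1/2}$, gives $A_k\le CI_{k-1}(\rho\rho')^{-1/2}$. As $\nu$ is finite, so are $I_0$ and $I_1$. It remains to show that $I_k$ decays geometrically.

By (2.3), $\mathcal N$ is the sum of the moduli of the Fourier coefficients of $f(\alpha)=\prod h_\alpha(s_j)$. For $k\ge2$, both $f$ and $f'$ vanish at 0 and 1, so $\mathcal N\le C\int_0^1|f''|\,d\alpha$.

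Each of the $k^2$ terms of $f''$ has at most two differentiated factors. Such a factor is bounded by $C(1+|s_j|)^2\le C\,l(\psi_{j-1})^2l(\psi_j)^2$, where $l=1+|\eta(\psi)|+|\eta(\psi+\Theta)|$. All powers of $l$ are $\nu$-integrable. The integral of each term therefore splits into at most three stretches of undifferentiated factors.

On $L^2(d\eta)$ let $T_\alpha$ be convolution with $h_\alpha$, and note that $h_\alpha(-s)=h_{1-\alpha}(s)$. Define the contraction

$$(Jf)(\eta(\psi))=\sqrt{\frac{\sin\psi}{\sin(\psi+\Theta)}}\;f(\eta(\psi+\Theta))\quad\text{for }\psi<\pi-\Theta,$$

with $Jf=0$ elsewhere. A stretch of $j\ge2$ factors has the form $(f_1,JTJ\cdots TJf_2)$, with $j-2$ operators $T$, each equal to $T_\alpha$ or $T_{1-\alpha}$. The functions $f_i$ are convolutions of $h_\alpha$ or $h_{1-\alpha}$ with fixed finite measures. Shorter stretches are bounded, since $h_\alpha\le1$.

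The Fourier transform of $h_\alpha$ satisfies

$$|\hat h_\alpha(\xi)|^2=\frac{\sin^2\pi\alpha}{\sin^2\pi\alpha+\sinh^2\pi\xi}\le\frac1{\cosh^2\pi\xi}=|\hat h_{1/2}(\xi)|^2.$$

So the $f_i$ are bounded in $L^2$ uniformly in $\alpha$, and $\|T_\alpha JT_{\alpha'}\|\le\|T_{1/2}JT_{1/2}\|\equiv q^2$.

Split $J$ at $\psi=(\pi-\Theta)/2$. In one part the input is confined to a compact interval, and in the other the output is. Hence $T_{1/2}JT_{1/2}$ is Hilbert-Schmidt and attains its norm. Since $\|T_{1/2}f\|<\|f\|$ for every $f\ne0$, we get $q<1$. Therefore $I_k\le Ck^2q^k$, as required.

## Appendix A3

Here the estimates (3.3)–(3.5) are assembled. Let $E$ be the number of edges, and fix $\kappa>0$ small in terms of $\mathcal C$. Call a scatter *forward* if $\theta<\kappa$, and *turning* otherwise. At a turning scatter $\beta\le C$. A *run* is a part of a chain whose interior scatters are all forward.

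The points of a run on $\mathcal C$ lie on different edges. Otherwise take a closest pair on one edge. At most $E$ legs join them, and these make angles at most $E\kappa$ with each other, and hence with that edge. The intermediate points then lie in a thin double cone with its apexes at the ends of the edge. For small $\kappa$ this meets no other edge except at the apexes, a contradiction. Thus (A1.1) applies to runs. Their chords are at least half their lengths, and no run is closed.

Cut a chain at its turning scatters. Call a piece *short* if it is a single leg with both ends within a small fixed distance of one vertex, and *long* otherwise. A long piece is either a single leg of length at least $c>0$, or a run meeting three edges, whose chord is also at least $c$. The long pieces therefore have a total kernel $B\le e^{-mc}F$, with $F$ mild.

To bound $W$, sum the turns inside each maximal sequence of short pieces as in Appendix A2, and use (3.1) at every other scatter. Summed over $n$ and integrated over the intermediate points, this bound is at most the kernel of

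$$\mathcal K=A+C(1+A)B\sum_{j\ge0}\big[C(1+A)B\big]^j(1+A),$$

with $C$ independent of $m$. For large $m$ the series converges in Hilbert-Schmidt norm. So $\mathcal K$ is bounded on $L^2(\mathcal C)$, and by (A2.1) its kernel lies in $L^{3/2}(\mathcal C\times\mathcal C)$.

*Proof of (3.3).* The first term is at most $\iint\mathcal K$. If $z_n$ is forward, the second is bounded by a constant times the same integral, applied to the extended chain. If $z_n$ is turning, use the fact that $\int dz'/|z'-z_n|$ is a square integrable function of $z_n$.

*Proof of (3.4).* If the closing leg lies along an edge, then $\beta_1,\beta_n\le2$ and (3.3) suffices. Otherwise cut the closed chain at its turning scatters, of which there are at least two. The piece containing the closing leg lacks its factor $1/\ell$, and so has a mild kernel $F$. The remainder is bounded by $\mathcal K$, and $\iint F\mathcal K<\infty$ by Hölder's inequality.

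*Proof of (3.5).* Let $z$ and $z'$ be the first and last turning scatters. By (A1.1), the two runs ending at $x$ contribute at most

$$C\,e^{-|x|}\,\frac{F(z,x)\,F(z',x)}{|x-z|\,|x-z'|\,d(x)},$$

where a spare exponential has absorbed the term 1 in $1+1/d$. For $1<a'<3/2$, the integral of $d^{-a'}$ over any ball of radius $R$ is $O(R^{3-a'})$. A dyadic decomposition about $z$ and $z'$ then gives

$$\big\|\,(|x-z|\,|x-z'|\,d)^{-1}\big\|_{L^{a'}}\le C_a|z-z'|^{-3/a}.$$

Hölder's inequality with $a$ large shows that the integral over $x$ is mild in $(z,z')$. Its product with $\mathcal K$ is therefore integrable.

There remains the case of exactly one turning scatter $z$. Since $n\ge2$, one of the two runs meets another edge. So $|x-z|\ge c\rho$, where $\rho$ is the distance from $z$ to the nearest vertex. The same argument applies with $\rho^{-3/a}$ in place of $|z-z'|^{-3/a}$, and gives a mild function of $z$.

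## Appendix B

This appendix supplies the domination used in (3.13): the mean of $\beta_1\beta_n$ there is at most $C$ times its value for the straight closing leg.

Use normal coordinates on the sphere, centred on the direction of that leg. With $u=\theta e^{i\varphi}$, the legs to and from $x$ have directions $(1-\lambda)u$ and $-\lambda u$. The measure in (3.13) is at most $C\tau^{-2}d^2u\,d\lambda$, on $\tau\le|u|\le2\tau$.

Let $v_1$ and $v_2$ be the coordinates of the legs $z_{n-1}z_n$ and $z_1z_2$. Put $U_1=v_1/(1-\lambda)$ and $U_2=-v_2/\lambda$. The ratio of $\beta_1\beta_n$ to its value at $u=0$ is at most

$$C\prod_{i=1,2}\Big(1+\frac{|U_i|}{|U_i-u|}\Big).$$

The $i$th factor is at most 3 unless $|U_i|\asymp\tau$, and then it is at most $C(1+\tau/|U_i-u|)$. The mean over $u$ is thus bounded, unless both $|U_i|\asymp\tau$. In that case it is at most

$$C\Big(1+\ln_+\frac{\tau}{|U_1-U_2|}\Big)\le C\Big(1+\ln_+\frac1{\big|\ln|U_1/U_2|\big|}\Big).$$

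Finally, $\ln|U_1/U_2|=\ln|v_1/v_2|+\ln(\lambda/(1-\lambda))$ has derivative at least 4 in $\lambda$. The integral over $\lambda$ is therefore bounded independently of $v_1$, $v_2$ and $\tau$.
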